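\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathrsfs,thm-restate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathscr{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\hp}{\hat{\pi}}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\ev}{\operatorname{ev}}

\title{Trisections of spun 4-manifolds with prescribed Nielsen classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Islambouli showed that the spun trisection of a Heegaard splitting remembers the Nielsen class of the splitting, and so obtained $2^k-1$ non-diffeomorphic $(3k,k)$-trisections of minimal genus on spun Seifert fiber spaces. We extend his theorem to generating tuples which need not come from any Heegaard splitting. As a consequence, for every $k\geq 2$ there are spun 3-manifolds with infinitely many non-diffeomorphic $(3k,k)$-trisections of minimal genus, all isotopic after one stabilization. For $k=2$ this holds for every small Seifert fiber space with hyperbolic base. We also prove the converse of the diffeomorphism statement of his theorem after at most $k$ connected sums with $S^2\times S^2$, and with no sums at all when the 3-manifold has enough $S^1\times S^2$ summands.
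\end{abstract}

\section{Introduction}

Each handlebody of a Heegaard splitting supplies the fundamental group with a generating tuple, and the Nielsen classes of these tuples are a classical means of telling splittings apart \cite{En,BCZ,LM}. Few tuples arise in this way. A small Seifert fiber space typically has just three Heegaard surfaces of genus 2 \cite{BCZ}, whereas we will see that its group usually has infinitely many Nielsen classes of generating pairs.

Islambouli \cite{Is} brought this method to the trisections of Gay and Kirby \cite{GK}. A genus $k$ splitting $M=H_1\cup_\Sigma H_2$ gives rise to a $(3k,k)$-trisection $S(\Sigma)$ of the spun manifold $S(M)$, constructed by Meier \cite{Me}. The main theorem of \cite{Is} says that $S(\Sigma)$ and $S(\Sigma')$ are not isotopic if the Nielsen classes $\N(H_1)$ and $\N(H_1')$ differ. It also says that they are not diffeomorphic if no automorphism of $\pi_1(M)$ relates these classes. Applied to vertical splittings of Seifert fiber spaces, the theorem produces $2^k-1$ trisections of minimal genus. The method was later adapted to bridge trisections \cite{JMMZ} and to multisections \cite{IO}.

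We show that trisections of $S(M)$ realize many more Nielsen classes than Heegaard splittings of $M$ do, with no increase in genus. Write $\y^{+s}$ for the tuple $\y$ followed by $s$ trivial entries. Informally, each 2-handle of $M$ that we agree not to use pays for one such entry. Throughout, 3-manifolds are connected and orientable, and stabilizations of trisections are balanced.

\begin{restatable*}{theorem}{mainTheorem}
\label{thm:main}
Let $H_1\cup_\Sigma H_2$ be a genus $g$ Heegaard splitting of a closed 3-manifold $M$. Let $E\subset M$ be the union of $H_1$ with all but $s$ of the $g$ 2-handles, and let $\x$ be the generating tuple of $\pi_1(E)$ given by a spine of $H_1$. Suppose that $\y$ is a $k$-tuple in $\pi_1(E)$ such that $\y^{+s}$ is Nielsen equivalent to $\x^{+t}$ for some $t\geq0$. Let $\N(\y)$ be the Nielsen class of its image in $\pi_1(M)$. Then $S(M)$ has a $(3k,k)$-trisection $S(\y)$ with the following properties.
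\begin{enumerate}
\item All three Nielsen classes of $S(\y)$ equal $\N(\y)$.
\item The $s$-fold stabilization of $S(\y)$ is isotopic to the $t$-fold stabilization of $S(\Sigma)$.
\end{enumerate}
Two such trisections $S(\y)$ and $S(\y')$, possibly built from different splittings, are not isotopic if $\N(\y)\neq\N(\y')$. They are not diffeomorphic if $\phi(\N(\y))\neq\N(\y')$ for every $\phi\in\Aut(\pi_1(M))$.
\end{restatable*}

Islambouli's theorem is the case $s=t=0$. Already the case $s=t=1$, in which $E$ is a knot exterior, replaces his finite families by infinite ones.

\begin{restatable*}{corollary}{infiniteCor}
\label{cor:infinite}
Let $k\geq2$, and let $M_0$ be a Seifert fiber space over $S^2$ with three exceptional fibers and hyperbolic base orbifold. Let $M'$ be a closed 3-manifold whose Heegaard genus and rank both equal $k-2$, such as a sum of $k-2$ lens spaces. Then $S(M_0\#M')$ has infinitely many pairwise non-diffeomorphic $(3k,k)$-trisections of minimal genus, all of which become isotopic after one stabilization.
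\end{restatable*}

For $k=2$, these manifolds include all of the spun small Seifert fiber spaces on which \cite{Is} finds three non-diffeomorphic trisections. For larger $k$ we also improve the count on the Seifert fiber spaces themselves. Below, $\varphi$ is Euler's function.

\begin{restatable*}{corollary}{countCor}
\label{cor:count}
Let $M$ be a Seifert fiber space over $S^2$ with $k+1\geq3$ exceptional fibers, whose orders $\alpha_i$ are odd and pairwise coprime. Put $n_i=\varphi(\alpha_i)/2$. Then $S(M)$ has at least $\prod n_i-\prod(n_i-1)$ pairwise non-diffeomorphic $(3k,k)$-trisections of minimal genus.
\end{restatable*}

The hypotheses in \cite{Is} force every $n_i\geq2$, and then this number is at least $2^{k+1}-1$. It is unbounded for fixed $k$. For the orders $5,7,9,11$ it is $74$, in place of $7$.

The same construction gives a converse to the second half of Islambouli's theorem. Let $U$ denote the genus 2 trisection of $S^2\times S^2$.

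\begin{restatable*}{theorem}{converseTheorem}
\label{thm:converse}
Let $H_1\cup_\Sigma H_2$ and $H_1'\cup_{\Sigma'}H_2'$ be genus $k$ Heegaard splittings of a closed 3-manifold $M$ with $n$ prime summands $S^1\times S^2$. Put $d=\max(0,k-2n)$. Then $S(\Sigma)\,\#\,dU$ and $S(\Sigma')\,\#\,dU$ are diffeomorphic if and only if $\phi(\N(H_1))=\N(H_1')$ for some $\phi\in\Aut(\pi_1(M))$.
\end{restatable*}

The proofs attach a trisection to every finite presentation and show that it is unchanged by Andrews--Curtis moves. The local model is Meier's \cite{Me}, and Aranda and Zupan \cite{AZ} developed the description of surgery on a loop by trisection diagrams. The mapping classes in the key step are eyeglass twists in the sense of \cite{FS}. On the algebraic side, Montesinos \cite{Mo} used Andrews--Curtis type moves to lower the number of generators in a Heegaard presentation of one Seifert fiber space. Our generating tuples are modeled on the generating pairs of torus knot groups in \cite{DP,Zi}. The determinant used for Corollary \ref{cor:count} is due to Lustig and Moriah \cite{LM}.

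Three natural statements are not proved here. We do not know whether every generating $k$-tuple of every $\pi_1(M)$ is realized by a $(3k,k)$-trisection of $S(M)$, although Corollary \ref{cor:all} gives a class of manifolds for which this holds. We do not know whether $d=0$ always suffices in Theorem \ref{thm:converse}. Finally, for $k\geq3$ our infinite families come from reducible 3-manifolds.

\section{Nielsen equivalence and presentations}

Two $k$-tuples in a group $G$ are \textbf{Nielsen equivalent}, written $\x\sim\y$, if they are the images of two bases of a free group under one homomorphism to $G$. Equivalently, they are related by permuting entries, inverting an entry, and multiplying one entry by another. Inner automorphisms preserve the Nielsen class of a generating tuple.

For us a \textbf{presentation} is a pair $P=(F;r_1,\dots,r_n)$, where $F$ is a free group of finite rank, with no preferred basis, and $r_i\in F$. It defines a group $G(P)$. The image in $G(P)$ of any basis of $F$ defines a Nielsen class $\N(P)$. We put
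\[
P^{+s}=(F*F(z_1,\dots,z_s);\,r_1,\dots,r_n,z_1,\dots,z_s),
\]
and identify $G(P^{+s})$ with $G(P)$.

\begin{definition}
An \textbf{AC move} either permutes the relators, or replaces one relator by an element which is conjugate to it in the quotient of $F$ by the other relators.
\end{definition}

These moves do not change $G(P)$. If $n\geq2$ they can invert a relator, by $(r,r')\to(rr',r')\to(rr',r^{-1})\to(r',r^{-1})$, so they generate the usual Andrews--Curtis moves.

\begin{lemma}
\label{lem:trade}
Let $P=(F;r_1,\dots,r_{g-s},\lambda_1,\dots,\lambda_s)$, where $F$ has rank $g$. Let $G_0$ be the quotient of $F$ by the $r_i$, and let $\x$ be the image in $G_0$ of a basis of $F$. Suppose that $\y$ is a $k$-tuple in $G_0$ with $\y^{+s}\sim\x^{+t}$. Then AC moves take $P^{+t}$ to $Q^{+s}$, where $Q$ has $k$ generators and $k$ relators, and $\N(Q)$ is the class of the image of $\y$ in $G(P)$.
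\end{lemma}

\begin{proof}
Let $F^+=F*F(z_1,\dots,z_t)$, so that $G_0$ is the quotient of $F^+$ by the $r_i$ and the $z_i$. By hypothesis $F^+$ has a basis $(Y_1,\dots,Y_k,W_1,\dots,W_s)$ which maps to $\y^{+s}$. Since $\y$ generates $G_0$, there are words $v_j$ in the $Y_i$ alone such that $v_j=\lambda_j$ in $G_0$. The element $Z_j=W_jv_j$ also equals $\lambda_j$ in $G_0$, so AC moves replace each $\lambda_j$ by $Z_j$.

Now $(Y_1,\dots,Y_k,Z_1,\dots,Z_s)$ is a basis of $F^+$. Modulo the $Z_j$, each of the remaining $g-s+t=k$ relators is a word in the $Y_i$. Replacing them by these words gives $Q^{+s}$, where $Q$ is a presentation on the $Y_i$.
\end{proof}

\section{Surgery on trisections}

We record a trisection $X=X_1\cup X_2\cup X_3$ as $T=(\Sigma;V_1,V_2,V_3)$. Here $\Sigma$ is the oriented central surface, $V_i=X_{i+1}\cap X_{i+2}$, and indices are taken modulo 3. By \cite{GK,LP}, three handlebodies bounded by $\Sigma$ define a $(g,k)$-trisection whenever each pair is a genus $g$ splitting of $\#^kS^1\times S^2$. Moreover, a diffeomorphism of central surfaces which respects the handlebodies extends to a diffeomorphism of trisections. A simple closed curve bounding a disk in $V_i$ will be called a \textbf{$V_i$-curve}.

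A basis of $\pi_1(X_i)$ maps to a generating tuple of $\pi_1(X)$, whose Nielsen class is denoted $\N(X_i)$. Isotopies of trisections preserve these classes, and diffeomorphisms act on them through $\pi_1(X)$ \cite[Proposition 4.5]{Is}.

\subsection{Decomposed loops}

Disks in $\Sigma$ will be parametrized by the unit disk in $\C$, preserving orientation. We call $-1$ the entry point and $1$ the exit point.

\begin{definition}
A \textbf{decomposed loop} $\ell$ consists of disjoint disks $D_1,D_2,D_3\subset\Sigma$ and embedded arcs $a_1,a_2,a_3$. The arc $a_i$ runs from the exit point of $D_{i+1}$ to the entry point of $D_{i+2}$, and otherwise misses the disks. Different arcs may cross. We extend the arcs along radii to the centers of the disks, so that $a_1a_2a_3$ is an immersed loop, also denoted $\ell$. The set $D_{i+1}\cup a_i\cup D_{i+2}$ is the $i$th \textbf{dumbbell}.
\end{definition}

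Decompose the equator of $S^2$ in this way, with disjoint arcs $e_1,e_2,e_3$. Let $\Pi$ be the complement of its three open disks, with the orientation reversed. The $e_i$ cut $\Pi$ into two hexagons. Put $\Sigma_0=\Sigma\setminus\bigcup\operatorname{int}D_i$, and let
\[
\Sigma_\ell=\Sigma_0\cup\Pi,
\]
glued using the parametrizations. This surface has genus two more than $\Sigma$, and it contains simple closed curves $\hat a_i=a_i\cup e_i$.

Compressing $\Sigma_\ell$ along the disjoint curves $\partial D_i$ and $\hat a_i$ gives back $\Sigma$, with a neighborhood of the $i$th dumbbell replaced by another disk. Filling this surface with $V_i$ defines a handlebody $V_i^\ell$ bounded by $\Sigma_\ell$. Thus $\partial D_i$ and $\hat a_i$ are $V_i^\ell$-curves, and so is every $V_i$-curve in $\Sigma_0$ which misses $a_i$. We write
\[
T_\ell=(\Sigma_\ell;V_1^\ell,V_2^\ell,V_3^\ell).
\]
Moving $a_i$ across $D_i$ slides $\hat a_i$ over $\partial D_i$. We therefore have the following basic fact.
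\begin{equation}
\label{eq:blind}
V_i^\ell\text{ is unchanged by an isotopy of }a_i\text{ in }\Sigma\text{ rel }D_{i+1}\cup D_{i+2}.
\end{equation}

To keep track of framings, let $U\Sigma$ be the bundle of oriented tangent directions of $\Sigma$, and let $\zeta\in\pi_1(U\Sigma)$ be the central class of the fiber. An immersed oriented path $c$ has a tangent lift $\vec c$. Define $\hp(T)$ to be the quotient of $\pi_1(U\Sigma)$ by the relations
\[
\zeta^2=1,\qquad \vec c\,\zeta=1\quad\text{for every $V_i$-curve $c$ and every $i$}.
\]
This makes sense for any triple of handlebodies. Write $\pi(T)=\hp(T)/\langle\zeta\rangle$, which for a trisection is $\pi_1(X)$. Homomorphisms to these groups are considered up to conjugation.

\begin{lemma}
\label{lem:mu}
The inclusions of $\Sigma_0$ induce a homomorphism $\mu:\hp(T)\to\hp(T_\ell)$, and $\mu(\vec\ell\,\zeta)=1$. The induced map $\pi(T)/\langle\langle\ell\rangle\rangle\to\pi(T_\ell)$ is an isomorphism.
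\end{lemma}

\begin{proof}
The group $\pi_1(U\Sigma)$ is obtained from $\pi_1(U\Sigma_0)$ by setting the tangent lift of each $\partial D_i$ equal to $\zeta$. These relations hold in $\hp(T_\ell)$. Every $V_i$-curve is isotopic in $\Sigma$ to a $V_i^\ell$-curve lying in $\Sigma_0$. Hence $\mu$ is defined.

Push $\ell$ to its left, clear of the disks, to get a loop $\ell^+\subset\Sigma_0$. The strip between $\ell^+$ and the arcs and disks, together with one hexagon of $\Pi$, is an immersed planar surface. Its boundary curves are $\ell^+,\hat a_1,\hat a_2,\hat a_3$. Each has rotation number $\pm1$ when this surface is laid in the plane. So modulo $\zeta^2$, the element $\vec\ell\,\zeta$ is a product of conjugates of the relators belonging to the $\hat a_i$, or of their inverses. It is therefore trivial in $\hp(T_\ell)$.

Finally, $\Sigma_\ell$ is built from $\Sigma_0$ by attaching the arcs $e_i$ and two hexagons. Killing the $\partial D_i$ recovers $\pi_1(\Sigma)$ from $\pi_1(\Sigma_0)$. Killing $\hat a_i$ identifies $e_i$ with $a_i$, and each hexagon then imposes the relation $\ell=1$. The remaining curves of the three cut systems impose the relations of $\pi(T)$.
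\end{proof}

\subsection{Changing the loop}

Let $\Conf_m$ be the space of $m$-tuples of tangent directions based at distinct points of $\Sigma$. A parametrized disk determines such a direction at its center. A loop $\beta$ in $\Conf_3$ based at $(D_1,D_2,D_3)$ has components $\beta_1,\beta_2,\beta_3$, which are loops in $U\Sigma$. By general position, any three homotopy classes occur as components.

Dragging the disks along $\beta$ gives a diffeomorphism $f_\beta$ of $\Sigma$ which fixes the disks and is isotopic to the identity. Extended by the identity over $\Pi$, it takes $T_\ell$ to $T_{f_\beta(\ell)}$, compatibly with $\mu$. It changes the homotopy class of the path $\vec a_i$ by
\begin{equation}
\label{eq:push}
\vec a_i\longmapsto\beta_{i+1}^{-1}\,\vec a_i\,\beta_{i+2}.
\end{equation}
In particular, every homotopy class of paths in $U\Sigma$ from $D_{i+1}$ to $D_{i+2}$ is the lift of an embedded arc. So every conjugacy class in $\hp(T)$ is represented by a decomposed loop, even if two of the arcs are prescribed.

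\begin{proposition}
\label{prop:loop}
If $\vec\ell$ and $\vec\ell'$ are conjugate in $\hp(T)$, then there is an orientation preserving diffeomorphism $T_\ell\to T_{\ell'}$ compatible with the maps $\mu$.
\end{proposition}

\begin{proof}
Call two decomposed loops equivalent if they satisfy the conclusion. After an ambient isotopy, we may assume that all loops use the same three disks.

\emph{Step 1. Replacing $a_i$ by an arc $a_i'$ with homotopic lift gives an equivalent loop.} By symmetry take $i=3$, and forget $D_3$ for the moment. Any two dumbbells in $\Sigma$ are ambient isotopic. So there is a loop $\beta$ in $\Conf_2$, based at $(D_1,D_2)$, with $f_\beta(a_3)=a_3'$. We may precede $\beta$ by a motion of the whole dumbbell which returns it to its original position, and such a motion can have any first component. We may therefore assume that $\beta_1$ is null-homotopic. By \eqref{eq:push}, so is $\beta_2$.

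The space $\Conf_2$ is the complement in $U\Sigma\times U\Sigma$ of a connected submanifold of codimension 2, namely the set where the two base points coincide. Hence $\beta$ is a product of conjugates of a meridian of this submanifold and its inverse. In such a meridian $D_2$ stays still, while $D_1$ is translated around a small circle enclosing $D_2$.

Choose the conjugating paths and the small circles away from $D_3$. This lifts $\beta$ to a loop $\tilde\beta$ in $\Conf_3$ which becomes null-homotopic if either $D_1$ or $D_2$ is forgotten. Thus $f_{\tilde\beta}(a_1)$ is isotopic to $a_1$ rel $D_2\cup D_3$, and $f_{\tilde\beta}(a_2)$ is isotopic to $a_2$ rel $D_3\cup D_1$. Also $f_{\tilde\beta}(a_3)$ is isotopic to $a_3'$ rel $D_1\cup D_2$. By \eqref{eq:blind}, $f_{\tilde\beta}$ carries the triple defined by $(a_1,a_2,a_3)$ to the triple defined by $(a_1,a_2,a_3')$.

Step 1 and \eqref{eq:push} show that the equivalence class of $\ell$ depends only on the conjugacy class of $\vec\ell$ in $\pi_1(U\Sigma)$.

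\emph{Step 2. The class $\vec\ell$ may be multiplied by any conjugate of a relator of $\hp(T)$.} Suppose that arcs $a$ and $a'$ from $D_1$ to $D_2$ define the same handlebody $V_3^\ell$, and that $\vec a'=\kappa\,\vec a$. Then $f_\beta(a)$ and $f_\beta(a')$ also define a common handlebody. Their lifts are $\tau=\beta_1^{-1}\vec a\beta_2$ and $(\beta_1^{-1}\kappa\beta_1)\tau$. Since $\beta_1$ and $\beta_2$ are arbitrary, Step 1 allows us to multiply the class of any arc $a_3$ by any conjugate of $\kappa^{\pm1}$. It remains to exhibit enough elements $\kappa$.

First, rotate $D_1$ and $D_2$ through full turns in opposite directions. By \eqref{eq:push} this gives $\kappa=\zeta^{\pm2}$. On $\Sigma_\ell$ it is a pair of opposite Dehn twists about $\partial D_1$ and $\partial D_2$. These curves become parallel when $\partial D_3$ is compressed, so $V_3^\ell$ is unchanged.

Second, let $c$ be a $V_3$-curve. Isotope it off $a$ and the disks, and let $a'$ be a band sum of $a$ with $c$. This slides $a\cup e_3$ over a $V_3^\ell$-curve, so again the handlebody is unchanged. Modulo $\zeta^2$, the element $\kappa$ is conjugate to $(\vec c\,\zeta)^{\pm1}$. The factor $\zeta$ is contributed by the band, as one checks by taking $c$ to be a small circle, for which $a'$ is isotopic to $a$.

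The same argument applies to $V_1$ and $V_2$, which accounts for all of the relators.
\end{proof}

\begin{lemma}
\label{lem:tri}
If $T$ is a $(g,k)$-trisection, then $T_\ell$ is a $(g+2,k)$-trisection. Its three Nielsen classes are the images of those of $T$ under $\pi(T)\to\pi(T_\ell)$.
\end{lemma}

\begin{proof}
By symmetry it suffices to consider the pair $V_1^\ell,V_2^\ell$. By Proposition \ref{prop:loop} we may assume that $a_1$ and $a_2$ are short and disjoint, and lie together with the $D_i$ in a disk $\Omega\subset\Sigma$. Choose cut systems for $V_1$ and $V_2$ outside $\Omega$. We add $\partial D_1,\hat a_1$ to the first and $\partial D_2,\hat a_2$ to the second. The only intersections among these four curves are one point of $\hat a_1\cap\partial D_2$ and one point of $\hat a_2\cap\partial D_1$.

Thus $V_1^\ell\cup V_2^\ell$ is obtained from $V_1\cup V_2$ by stabilizing twice inside $\Omega$. It is a splitting of $\#^kS^1\times S^2$. The inclusions of $\Sigma\setminus\Omega$ identify the fundamental groups of the old and new third sectors, which gives the statement about Nielsen classes.
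\end{proof}

\section{Presentations and spun trisections}

An \textbf{$F$-marking} of a trisection $T$ is a homomorphism $m:F\to\hp(T)$. Given $w\in F$, let $T_w=T_\ell$, where $\vec\ell$ is conjugate to $m(w)\zeta$, and give it the marking $\mu\circ m$. By Proposition \ref{prop:loop}, $T_w$ is well defined up to diffeomorphism of marked trisections. By Lemma \ref{lem:mu}, its marking sends $w$ to $1$.

We start from an oriented handlebody $H$ of genus $k$, and the $(k,k)$-trisection $T_H=(\partial H;H,H,H)$ of $\#^kS^1\times S^3$. Call a marking of $T_H$ \textbf{standard} if it induces an isomorphism $F\to\pi_1(H)$.

\begin{lemma}
\label{lem:standard}
Standard markings exist for $F$ of rank $k$, and any two are related by an orientation preserving diffeomorphism of $H$.
\end{lemma}

\begin{proof}
A tangent direction of $\partial H$ determines an oriented frame of $H$. A parallelization of $H$ therefore gives a homomorphism $\sigma:\pi_1(U\partial H)\to\pi_1(SO(3))=\Z/2$. It is nontrivial on $\zeta$, and on $\vec c$ whenever $c$ bounds an embedded disk. So $\sigma$ descends to $\hp(T_H)$, and splits this group as $\pi_1(H)\times\langle\zeta\rangle$ with $\zeta$ of order 2. This gives existence.

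Every automorphism of $\pi_1(H)$ is induced by an orientation preserving diffeomorphism. Two markings which induce the same isomorphism differ by an element of $\operatorname{Hom}(F,\Z/2)$. A Dehn twist about a meridian $c$ acts trivially on $\pi_1(H)$. It inserts a copy of $\vec c^{\,\pm1}=\zeta$ each time a loop crosses $c$. These twists realize all of $\operatorname{Hom}(F,\Z/2)$.
\end{proof}

\begin{definition}
For $P=(F;r_1,\dots,r_n)$, give $T_H$ a standard $F$-marking and put
\[
T(P)=(\cdots((T_H)_{r_1})_{r_2}\cdots)_{r_n}.
\]
\end{definition}

\begin{proposition}
\label{prop:TP}
Let $P$ have $k$ generators and $n$ relators.
\begin{enumerate}
\item $T(P)$ is a $(k+2n,k)$-trisection. The marking identifies its fundamental group with $G(P)$, and each of its Nielsen classes with $\N(P)$.
\item AC moves change $T(P)$ by a diffeomorphism which respects this identification.
\item $T(P^{+1})$ is the stabilization of $T(P)$, and adding the relator $1$ to $P$ replaces $T(P)$ by $T(P)\#U$.
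\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) follows from Lemmas \ref{lem:mu} and \ref{lem:tri}.

For (2), we first show that $(T_v)_w\cong(T_w)_v$ for any marked trisection $T$. Represent $v$ and $w$ by decomposed loops $\ell$ and $\ell'$ in $\Sigma$, with the disks of each disjoint from the other. A dumbbell has a disk neighborhood, so for each $i$ we may isotope $a_i'$ off the $i$th dumbbell of $\ell$. Each loop now survives as a decomposed loop after surgery on the other. Both orders of surgery give the same surface, handlebodies and marking. So the relators may be permuted. After the first $n-1$ surgeries, the marking kills $r_1,\dots,r_{n-1}$. The last surgery therefore depends only on the conjugacy class of $r_n$ modulo these relators.

For (3), perform the new surgery first. The new generator $z_1$ adds a solid torus summand to $H$. By Lemma \ref{lem:standard} we may represent the relator $z_1$ by a longitude of this solid torus. Let $\delta_i$ be a meridian which crosses the longitude at a point of $a_i$. The pairs $(\delta_i,\hat a_i)$ are disjoint from one another, and the two curves in each pair meet once. The $i$th handlebody of the summand has cut system $\hat a_i,\delta_{i+1},\delta_{i+2}$. This is the genus 3 diagram of $S^4$ which defines stabilization \cite{GK}.

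The relator $1$ is represented by a small circle. Surgery on it forms the connected sum with the diagram obtained from the equator of $S^2$, which is the standard genus 2 diagram of $S^2\times S^2$ \cite{GK,MZ}. In both cases the remaining loops can be chosen away from the new summand.
\end{proof}

Now let $M=H_1\cup_\Sigma H_2$ have genus $g$, and recall that $S(M)=\partial(M_\circ\times D^2)$, where $M_\circ$ is $M$ minus an open ball. Let $\varepsilon_1,\dots,\varepsilon_g$ be an oriented cut system for $H_2$. These curves define the \textbf{Heegaard presentation} $P_\Sigma=(\pi_1(H_1);\varepsilon_1,\dots,\varepsilon_g)$ of $\pi_1(M)=\pi_1(S(M))$.

\begin{proposition}
\label{prop:meier}
Meier's trisection $S(\Sigma)$ is diffeomorphic to $T(P_\Sigma)$, by a map which respects the identifications of the fundamental groups with $\pi_1(M)$.
\end{proposition}

\begin{proof}
We recall the diagram of $S(\Sigma)$ from Theorem 1.4 of \cite{Me} and its proof. An annular neighborhood of each $\varepsilon_j$ is replaced by two copies of a disk with three holes, joined by three tubes. In other words, it is replaced by the double of this holed disk along the holes. Here the $i$th handlebody has two compressing curves: the meridian of the $i$th tube, and the double of an arc joining the other two holes. Its remaining curves are those of a cut system for $H_1$. Their strands cross the modified annulus as doubled arcs, avoiding the two curves just described.

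On the other hand, decompose $\varepsilon_j$ by placing three disks along it, and form $\Sigma_{\varepsilon_j}$. The curves $\hat a_i$ cut the modified annulus into two disks with three holes, as in the proof of Lemma \ref{lem:mu}. The halves are exchanged by reflection in $\varepsilon_j$ and in the equator of $\Pi$. The $\hat a_i$ are the meridians of the three tubes, and $\partial D_i$ is the double of an arc joining $\hat a_{i+1}$ to $\hat a_{i+2}$. A strand crossing $\varepsilon_j$ away from the $i$th dumbbell is a doubled arc which avoids $\hat a_i$ and $\partial D_i$. So Meier's diagram is the result of surgery on $T_{H_1}$ along the decomposed loops $\varepsilon_1,\dots,\varepsilon_g$.

It remains to check the framings. In the proof of Lemma \ref{lem:standard}, use a parallelization of $H_1$ which extends over $M$, and take the standard marking with image $\ker\sigma$. Since $\varepsilon_j$ bounds a disk in $H_2$, the element $\vec\varepsilon_j\zeta$ lies in $\ker\sigma$. It is therefore the image of the $j$th relator under the marking, as required.
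\end{proof}

Handle slides of the $\varepsilon_j$ are AC moves. Reversing the orientation of a curve is a sequence of AC moves if $g\geq2$, and is induced by an automorphism of $\pi_1(H_1)$ if $g=1$. So the diffeomorphism type of $S(\Sigma)$ does not depend on the cut system.

\section{Proof of the main theorem}

We can now transfer Lemma \ref{lem:trade} from presentations to trisections.

\mainTheorem

\begin{proof}
Take the Heegaard presentation $P_\Sigma$ given by the 2-handles, and let $\lambda_1,\dots,\lambda_s$ be the relators of the handles omitted from $E$. The other relators present $\pi_1(E)$. Lemma \ref{lem:trade} gives a presentation $Q$ of $\pi_1(M)$, with $k$ generators and $k$ relators, such that $\N(Q)=\N(\y)$ and $Q^{+s}$ is related to $P_\Sigma^{+t}$ by AC moves.

By Proposition \ref{prop:TP}, $T(Q)$ is a $(3k,k)$-trisection of some 4-manifold $X$, and its $s$-fold stabilization is diffeomorphic to $T(P_\Sigma^{+t})$. By Proposition \ref{prop:meier}, the latter is diffeomorphic to the $t$-fold stabilization of $S(\Sigma)$. Stabilization does not change the underlying manifold. We obtain a diffeomorphism $\Psi:X\to S(M)$ which takes one stabilized trisection to the other, and which respects the identifications of both fundamental groups with $\pi_1(M)$.

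Put $S(\y)=\Psi(T(Q))$. Then (2) holds by construction, and (1) follows from Proposition \ref{prop:TP}(1). The final assertions follow from the invariance of the Nielsen classes \cite[Proposition 4.5]{Is}.
\end{proof}

If $k$ is the rank of $\pi_1(M)$, then $S(\y)$ has minimal genus. Indeed, a genus $g$ trisection of $X$ whose sectors have genera $k_1,k_2,k_3$ satisfies $\chi(X)=2+g-k_1-k_2-k_3$. Each $k_i$ is at least the rank, and $\chi(S(M))=2$ (compare \cite{CT}).

\section{Seifert fiber spaces}

Let $M$ be a Seifert fiber space over $S^2$ with $r=k+1\geq3$ exceptional fibers and hyperbolic base orbifold. Its fundamental group is
\[
G=\langle q_1,\dots,q_r,h\mid [q_i,h],\ q_i^{\alpha_i}h^{\beta_i},\ q_1\cdots q_r\rangle ,
\]
where $\alpha_i\geq2$ and $\gcd(\alpha_i,\beta_i)=1$. The center of $G$ is the infinite cyclic group $\langle h\rangle$, and $\Delta=G/\langle h\rangle$ is a cocompact Fuchsian group. We write $s_i\in\Delta$ for the image of $q_i$. The $i$th exceptional fiber gives an element $c_i$ with $c_i^{\alpha_i}=h$ and $c_i^{-\beta_i}=q_i$.

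Let $E_j$ be the exterior of the $j$th exceptional fiber. It consists of $k$ fibered solid tori in a row, joined by $k-1$ thickened vertical annuli. Each thickened annulus is the union of a 1-handle and a 2-handle. Let $H_1$ be the union of the solid tori and the 1-handles. Then $E_j$ is obtained from $H_1$ by attaching $k-1$ 2-handles, and $M$ is obtained by attaching one more 2-handle and a 3-handle. This is the situation of Theorem \ref{thm:main}, with $g=k$, $s=1$ and $\x=(c_i)_{i\neq j}$.

\begin{lemma}
\label{lem:powers}
Let $u_i$, for $i\neq j$, be integers with no common prime factor such that $\gcd(u_i,\alpha_i)=1$. Then $\y=(c_i^{u_i})_{i\neq j}$ satisfies $\y^{+1}\sim\x^{+1}$ in $\pi_1(E_j)$.
\end{lemma}

\begin{proof}
The subgroup generated by $\y$ contains each $h^{u_i}=(c_i^{u_i})^{\alpha_i}$, so it contains $h$. Hence $(\y,1)\sim(\y,h)$. For each $i$ in turn, the Euclidean algorithm changes the two entries $(c_i^{u_i},c_i^{\alpha_i})$ to $(c_i,1)$, and these can then be changed to $(c_i,h)$. Thus $(\y,h)\sim(\x,h)\sim(\x,1)$.
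\end{proof}

\subsection{Nielsen classes in the Fuchsian quotient}

We first distinguish these tuples by their images in $\Delta$, following the method of \cite{LM}. We use the fact that every automorphism of $\Delta$ is induced by a homeomorphism of the base orbifold \cite{ZVC}.

\countCor

\begin{proof}
Consider vectors $v=(v_1,\dots,v_r)$ with $v_i\in(\Z/\alpha_i)^\times/\pm1$ and at least one $v_j=1$. There are $\prod n_i-\prod(n_i-1)$ of them. For each $v$ choose such a $j$, and put $\mathbf s^v=(s_i^{v_i})_{i\neq j}$. The image of $c_i$ generates $\langle s_i\rangle$. So by Dirichlet's theorem there are distinct large primes $u_i$ such that $c_i^{u_i}$ maps to $s_i^{v_i}$. Lemma \ref{lem:powers} and Theorem \ref{thm:main} give a $(3k,k)$-trisection of $S(M)$ whose Nielsen classes project to that of $\mathbf s^v$. Automorphisms of $G$ descend to $\Delta$. It therefore suffices to show that $\Delta$ has rank $k$, and that $v$ is determined by $\mathbf s^v$ up to Nielsen equivalence and automorphisms.

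Put $\omega_i=e^{2\pi\sqrt{-1}/\alpha_i}$. There is a representation $\rho:\Delta\to SL_2(\C)$ such that $\rho(s_i)$ has eigenvalues $\omega_i^{\pm1}$. To construct it, choose the first $r-2$ matrices so that their product $C$ is not scalar. Any three numbers are the traces of some $A$, $B$ and $AB$ in $SL_2(\C)$. So we can find $A$ and $B$ with the last two prescribed traces and with $\operatorname{tr}AB=\operatorname{tr}C^{-1}$. The product $AB$ is not scalar, because $A$ and $B$ have distinct odd orders. Hence it is conjugate to $C^{-1}$, and we conjugate $A$ and $B$ accordingly.

Let $Z$ be the space of crossed homomorphisms $\Delta\to\C^2$ for $\rho$. Since $1+\rho(s_i)+\dots+\rho(s_i)^{\alpha_i-1}=0$, the relations $s_i^{\alpha_i}=1$ impose no condition on such a map. So $Z$ is also the space of crossed homomorphisms on the free group $\Phi=\langle s_1,\dots,s_r\mid s_1\cdots s_r\rangle$, and $\dim Z=2k$. Evaluation on a generating tuple is injective on $Z$, so $\Delta$ has rank $k$.

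For a generating $k$-tuple $\mathbf w$, evaluation is an isomorphism $\ev_{\mathbf w}:Z\to\C^{2k}$. Put $\mathbf s=(s_1,\dots,s_k)$ and $\tau_\rho(\mathbf w)=\det(\ev_{\mathbf w}\circ\ev_{\mathbf s}^{-1})$. A Nielsen move changes $\ev_{\mathbf w}$ by a permutation of $2\times2$ blocks, by a block $-\rho(w_i)^{-1}$, or by a block elementary matrix. All of these have determinant 1, so $\tau_\rho$ is a Nielsen invariant. Each tuple $(s_i)_{i\neq j}$ comes from a basis of $\Phi$, and therefore
\begin{equation}
\label{eq:tau}
\tau_\rho(\mathbf s^v)=\prod_{i\neq j}\det\bigl(1+\rho(s_i)+\dots+\rho(s_i)^{v_i-1}\bigr)=\prod_{i=1}^r\frac{|1-\omega_i^{v_i}|^2}{|1-\omega_i|^2}.
\end{equation}

The $\alpha_i$ are distinct, so a homeomorphism of the base orbifold fixes every cone point. Thus each $\phi\in\Aut(\Delta)$ lifts to an automorphism of $\Phi$ taking $s_i$ to a conjugate of $s_i^{\pm1}$. It follows that $\phi(\mathbf s)\sim\mathbf s$, and that \eqref{eq:tau} also holds for $\rho\circ\phi$. Hence $\tau_\rho(\phi(\mathbf s^v))=\tau_{\rho\circ\phi}(\mathbf s^v)=\tau_\rho(\mathbf s^v)$.

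Finally, suppose that \eqref{eq:tau} takes the same value at $v$ and $v'$. The numbers $\theta_i=|1-\omega_i^{v_i}|^2/|1-\omega_i^{v_i'}|^2\in\mathbb Q(\omega_i)$ then have product 1. Since the $\alpha_i$ are pairwise coprime, each $\theta_i$ is rational. It is positive, and it has norm 1 because it is a ratio of Galois conjugates. So $\theta_i=1$, and $v_i=\pm v_i'$.
\end{proof}

\subsection{Small Seifert fiber spaces}

Now let $r=3$, with no condition on the $\alpha_i$ except that the base is hyperbolic. Number the fibers so that $\alpha_1$ is the largest order. We will find infinitely many Nielsen classes among pairs with the same image $(s_1,s_2)$ in $\Delta$.

Let $F$ be free on $X$ and $Y$, and write $[w]\in\Z^2$ for the abelianization of $w\in F$. An element of $F$ is \textbf{primitive} if it belongs to a basis. With respect to any basis $(A,B)$, a primitive element with abelianization $a[A]+b[B]$ is conjugate to a word of length $|a|+|b|$, which is a positive word if $a,b\geq0$ \cite{OZ}. Define $\theta:F\to G$ by $\theta(X)=q_1$ and $\theta(Y)=q_2$. Write $\bar w\in\Delta$ for the image of $\theta(w)$.

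\begin{lemma}
\label{lem:cone}
There are a nonempty open cone $\mathcal C\subset\mathbb R^2$ and an $\epsilon>0$ with the following property. If $w$ is primitive and $[w]\in\pm\mathcal C$, then $\bar w$ has translation length at least $\epsilon|[w]|$ in the hyperbolic plane.
\end{lemma}

\begin{proof}
Take a triangle with angle $\pi/\alpha_i$ at the vertex $p_i$, and let $\sigma_i$ be the reflection in the side opposite $p_i$. We may take $s_1=\sigma_2\sigma_3$ and $s_2=\sigma_3\sigma_1$. Then $s_1^ns_2=(s_1^n\sigma_3)\sigma_1$, and $s_1^n\sigma_3$ runs through the reflections in the $\alpha_1$ mirrors through $p_1$.

Suppose that all of these mirrors meet the line $p_2p_3$. The two outermost ones form a triangle with this line, whose angle at $p_1$ is $\pi-\pi/\alpha_1$. Its other two angles are angles between mirrors, so each is at least $\pi/\alpha_1$. This is impossible. Since $\Delta$ has no parabolic elements, we conclude that $\bar A$ is hyperbolic for some $A=X^nY$.

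Let $\xi_+$ and $\xi_-$ be the attracting and repelling fixed points of $\bar A$. If $s_1\xi_+=\xi_-$, then $\bar A$ and $s_1\bar As_1^{-1}$ share a fixed point, and by discreteness they share an axis. This axis would be invariant under $\Delta=\langle\bar A,s_1\rangle$, which is absurd. So there is a closed interval $J$ around $\xi_+$ such that $\xi_-\notin J\cup s_1J$.

For large $N$ put $B=A^NX$. Then $(A,B)$ is a basis of $F$, and both $\bar A$ and $\bar B$ map $J$ into its interior. They therefore contract the Hilbert metric on the interior of $J$ by a common factor $\kappa<1$. A positive word of length $l$ in $\bar A$ and $\bar B$ has a fixed point in $J$ with multiplier at most $\kappa^l$. So its translation length is at least $l\log(1/\kappa)$. Take $\mathcal C$ to be the open cone spanned by $[A]$ and $[B]$.
\end{proof}

For $\nu=(m,n)\in\Z^2$, put
\[
\y_\nu=(q_1h^m,\,q_2h^n)=(c_1^{\alpha_1m-\beta_1},\,c_2^{\alpha_2n-\beta_2}).
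\]
Call $\nu$ \textbf{admissible} if the two exponents on the right are coprime. In that case Lemma \ref{lem:powers} applies to $\y_\nu$, with $j=3$.

\begin{proposition}
\label{prop:infinite}
The pairs $\y_\nu$ with $\nu$ admissible represent infinitely many $\Aut(G)$-orbits of Nielsen classes in $G$.
\end{proposition}

\begin{proof}
An automorphism of $G$ which is the identity on $\Delta$ and on $h$ is given by an element of $\operatorname{Hom}(\Delta,\Z)=0$. The triangle group $\Delta$ has finite outer automorphism group, so $\Out(G)$ is finite. It is therefore enough to find infinitely many Nielsen classes.

Choose a unit vector $\xi\in\mathcal C$ of irrational slope. There are admissible $\nu_i$ with $|\nu_i|\to\infty$ whose directions converge to a direction perpendicular to $\xi$. Indeed, by Dirichlet's theorem we can choose $m$ so that $\alpha_1m-\beta_1$ is an arbitrarily large prime. Of any two consecutive values of $n$, at least one then makes $(m,n)$ admissible.

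Suppose that infinitely many $\y_{\nu_i}$ lie in one Nielsen class, and pass to this subsequence. Let $\gamma\in G$ be an entry of some pair in the class. For each $i$ there is a primitive $w_i\in F$ with
\[
\gamma=w_i(\y_{\nu_i})=\theta(w_i)\,h^{\nu_i\cdot[w_i]}.
\]

Fix a word metric on $G$, and let $\|u\|=\lim|u^l|/l$ be the stable length. It is invariant under conjugation and subadditive on commuting elements. Also $\|h\|>0$, because a central extension of a hyperbolic group is biautomatic \cite{NR}, and elements of infinite order in a biautomatic group have positive stable length \cite{GS}. Since $\gamma$ commutes with $\theta(w_i)$, there is a constant $C$ such that
\[
|\nu_i\cdot[w_i]|\,\|h\|\leq\|\gamma\|+\|\theta(w_i)\|\leq\|\gamma\|+C\,|[w_i]|.
\]

Dividing by $|\nu_i|\,|[w_i]|$, we see that the line spanned by $[w_i]$ converges to the line spanned by $\xi$. So $[w_i]\in\pm\mathcal C$ for large $i$. As $\xi$ has irrational slope, we also have $|[w_i]|\to\infty$. By Lemma \ref{lem:cone}, the translation length of $\bar w_i$ tends to infinity. But every $\bar w_i$ is the image of the fixed element $\gamma$, a contradiction.
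\end{proof}

\subsection{Infinite families in higher genus}

We need three results on a free product $G_1*\dots*G_m$ of finitely generated, freely indecomposable groups. Call a tuple \textbf{split} if it is a concatenation $(\y_1,\dots,\y_m)$ with $\y_i$ in $G_i$.
\begin{itemize}
\item By Grushko's theorem, every generating tuple is Nielsen equivalent to a split one, and rank is additive.
\item By a theorem of Weidmann \cite{We}, if two split generating tuples of minimal size are Nielsen equivalent, then their components in each $G_i$ are Nielsen equivalent.
\item By Fouxe-Rabinovitch \cite{FR}, the automorphism group is generated by four kinds of maps: automorphisms of a factor, permutations of isomorphic factors, conjugations of one factor by an element of another, and multiplications of the generator of an infinite cyclic factor by an element of another factor.
\end{itemize}

\infiniteCor

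\begin{proof}
Let $\Sigma$ be the connected sum of the genus 2 splitting of $M_0$ described above, for $j=3$, with a genus $k-2$ splitting of $M'$. Let $\x'$ be the generating tuple of $\pi_1(M')$ given by the latter. Omitting the last 2-handle of $M_0$ gives a submanifold $E$ with $\pi_1(E)=\pi_1(E_3)*\pi_1(M')$. By Lemma \ref{lem:powers}, Theorem \ref{thm:main} applies with $s=t=1$ to $(\y_\nu,\x')$ for every admissible $\nu$.

The resulting $(3k,k)$-trisections all become isotopic to the stabilization of $S(\Sigma)$ after one stabilization. They have minimal genus, since $\pi_1(M_0)$ has rank 2 and so $\pi_1(M_0\#M')$ has rank $k$.

The group $G_1=\pi_1(M_0)$ has nontrivial center, so it is one of the indecomposable factors $G_i$ of $\pi_1(M_0\#M')$. To a generating $k$-tuple, associate the multiset of isomorphism types of the pairs $(G_i,\N(\y_i))$, where $(\y_1,\dots,\y_m)$ is an equivalent split tuple. This is well defined by the theorems of Grushko and Weidmann. It is invariant under automorphisms. The first two kinds of generators preserve the multiset, and the last two kinds change a split generating tuple by Nielsen moves.

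For the tuples $(\y_\nu,\x')$, only the member $(G_1,\N(\y_\nu))$ of this multiset depends on $\nu$. By Proposition \ref{prop:infinite} it takes infinitely many values. Theorem \ref{thm:main} now gives infinitely many diffeomorphism classes of trisections.
\end{proof}

\section{A converse}

Summands $S^1\times S^2$ contribute trivial relators to a Heegaard presentation. Indeed, by Haken's lemma \cite{Ha}, every Heegaard splitting is a connected sum of splittings of the prime summands, and splittings of $S^1\times S^2$ are standard \cite{Wa}. So if $M$ has $n$ such summands, then any splitting of $M$ has a cut system for $H_2$ in which $n$ curves also bound disks in $H_1$.

\converseTheorem

\begin{proof}
By Propositions \ref{prop:TP} and \ref{prop:meier}, the two trisections are $T(P)$ and $T(P')$, where $P$ and $P'$ are the Heegaard presentations with $d$ trivial relators added. Their Nielsen classes are $\N(H_1)$ and $\N(H_1')$. This proves that the condition is necessary.

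Conversely, suppose that $\phi$ exists. Then it lifts to an isomorphism $\pi_1(H_1)\to\pi_1(H_1')$. Using this isomorphism, we may regard $P$ and $P'$ as presentations on one free group $F$, whose relators have the same normal closure. Choose cut systems as above. The lists of relators are then $(\mathbf r,1,\dots,1)$ and $(\mathbf r',1,\dots,1)$, where $\mathbf r$ and $\mathbf r'$ have length $k-n$. Each list has $n+d\geq k-n$ further trivial entries.

Every entry of $\mathbf r'$ is trivial modulo $\mathbf r$, so AC moves replace $k-n$ of the trivial relators by $\mathbf r'$. Every entry of $\mathbf r$ is trivial modulo $\mathbf r'$, so further AC moves replace $\mathbf r$ by trivial relators. After a permutation we arrive at $P'$, and Proposition \ref{prop:TP}(2) completes the proof.
\end{proof}

In particular, when $2n\geq k$, the Nielsen class up to automorphism is a complete diffeomorphism invariant of spun trisections. Trivial relators also remove the hypothesis on $\y$ from Theorem \ref{thm:main}.

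\begin{corollary}
\label{cor:all}
Let $M=M'\,\#\,n(S^1\times S^2)$, where $n$ is at least the Heegaard genus of $M'$. For every generating $k$-tuple $\y$ of $\pi_1(M)$, there is a $(3k,k)$-trisection of $S(M)$ whose three Nielsen classes equal $\N(\y)$.
\end{corollary}

\begin{proof}
Take the connected sum of a minimal genus splitting of $M'$, of genus $s\leq n$, with the genus $n$ splitting of $\#^nS^1\times S^2$. Its generating tuple is $\x=(\x',\mathbf f)$, where $\x'$ generates $\pi_1(M')$ and $\mathbf f$ is a basis of the free factor. Form $E$ by omitting $s$ of the 2-handles with trivial relator, so that $\pi_1(E)=\pi_1(M)$.

By the theorems of Grushko and Nielsen, $\y\sim(\y',\mathbf f)$ for some generating tuple $\y'$ of $\pi_1(M')$. Then
\[
\y^{+s}\sim(\y',\x',\mathbf f)\sim\x^{+(k-n)},
\]
and Theorem \ref{thm:main} applies.
\end{proof}

\end{document}
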